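\documentclass[12pt]{article}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\FI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\Var}{Var}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Minimal packet rates for networked control\\ under random transmission delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a linear plant controlled through a network that adds a large constant delay $r$ and an independent random delay to every packet. We find how many packets stabilization requires when the controller may send any data at any time and the actuators may run any event-driven logic. If $N$ packets are admitted per period $h$, the threshold of mean-square stabilizability is $N\FI/h=\Gamma(r)$, up to a relative error that vanishes for short periods and large $N$. Here $\FI$ is the Fisher information of the delay density and $\Gamma(r)$ is given by one LMI. For a single unstable pole $\lambda$, $\Gamma(r)=2\lambda^3e^{2\lambda r}$. The threshold is attained by a linear predictor and actuators that count arrivals. Then we drop the peak constraint and show that the least average packet rate is $e^{(\alpha\sigma+o(1))r}$, where $\sigma$ is the largest real part of a pole, $\alpha=2$ for smooth delay densities, and $\alpha=1$ for the uniform one. No event-triggering mechanism lowers this exponent. The results are illustrated by an inverted pendulum on a cart.
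\end{abstract}

\section{Introduction}
A known constant delay of any size can be compensated by a predictor \cite{Kwon,Artstein}. In a networked control system (NCS), a part of the controller-to-actuators delay is unknown when a packet is sent, and the predictor amplifies the resulting error. Selivanov and Fridman \cite{SF} derived LMIs under which a sampled predictor tolerates such an uncertainty, and used event-triggering to send fewer packets. Their conditions are sufficient and concern particular controllers. This leaves open how many packets a given plant, transport delay, and delay uncertainty actually require. In this paper we answer this question for independent random delays.

There are several exact results on random delays. Optimal control is studied in \cite{Nilsson}, and necessary and sufficient mean-square conditions are given in \cite{Hosoe,Li}. The closest work is that of Li, Lu, and Su \cite{Li}. For discrete-time plants and linear time-invariant controllers, they obtain a generalized eigenvalue test that tightens exponentially with the input delay; see \cite{Zhang} for a related result on multiplicative noise. In these works the transmission scheme and the rule by which the receiver processes packets are fixed in advance. Likewise, \cite{Wakaiki,Lamperski} take the timing error as given. Data-rate theorems \cite{Tatikonda,Nair} and their timing-channel versions \cite{Khojasteh} do hold for all protocols, but there the receiver knows the time and the scarce resource is data. In our problem the packets carry unlimited data, and the receiver has to learn the time from them.

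In this work the actuators are event-driven, as in \cite{SF}, but may have arbitrary memory and logic. The controller may use time stamps, acknowledgments, duplicates, coding, and event-triggering. We show that mean-square stabilizability is governed by the product of the peak packet rate and the Fisher information of the delay. This product must exceed an explicit quantity $\Gamma(r)$, and for short periods and many packets this is also sufficient (Theorem~\ref{th:1}). The result covers every stabilizable plant, with any number of inputs and any Jordan structure. Necessity rests on the fact that event-driven actuators cannot notice a smooth deformation of the time axis. We exploit it by an integration by parts of the kind that Carlen and Pardoux \cite{Carlen} introduced for Poisson processes. Sufficiency rests on the classical efficiency of linear combinations of order statistics \cite{Mosteller,Chernoff}, which the actuators can realize by counting.

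Next we turn to the average workload, the quantity that event-triggering is meant to reduce. We find the exact exponent of its growth with the transport delay (Theorem~\ref{th:2}). Here the lower bound needs no peak constraint and no moment assumption, and it covers densities with infinite Fisher information. To our knowledge, no bounds of either kind that hold for all protocols were previously available.

Finally, for the inverted pendulum considered in \cite{SF}, we compute the transport delays that can be tolerated at different packet rates.

\section{Networked control with event-driven actuators}\label{sec:model}
Consider the plant
\begin{equation}\label{plant}
\dot x(t)=Ax(t)+Bu(t),\qquad x\in\R^n,\quad u\in\R^m,\quad t\ge0,
\end{equation}
where $(A,B)$ is stabilizable and the largest real part $\sigma$ of an eigenvalue of $A$ is positive. Let $\Pi x$ be the component of $x$ that corresponds to the eigenvalues with positive real parts. Thus $\Pi A=A_+\Pi$, and $(A_+,B_+)$ with $B_+=\Pi B$ is controllable.

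The controller sends packets at times $0\le s_1\le s_2\le\ldots$, and the $k$th packet reaches the actuators at
\begin{equation*}
t_k=s_k+r+\mu_k.
\end{equation*}
The transport delay $r>0$ is known. A constant sensors-to-controller delay can be included in it by shifting the controller's clock. The delays $\mu_k\in[0,\mu_M]$ are independent and have a common density $f$. Packets may overtake one another. The Fisher information of the delay is
\begin{equation*}
\FI=\FI(f)=\int\frac{f'(\mu)^2}{f(\mu)}\,d\mu=4\int_\R\big((\sqrt f)'\big)^2d\mu,
\end{equation*}
with $\FI=\infty$ if $\sqrt f\notin H^1(\R)$.

Let $\omega$ be a random variable that is independent of the delays and known at both ends. A \emph{protocol} is any pair of measurable rules of the following form.
\begin{itemize}
\item[(P1)] Finitely many packets are sent during $[0,t]$. Their sending times and contents are a function of $x(0)$, $\omega$, and the record $\{(k,t_k):t_k\le t\}$.
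\item[(P2)] The input $u(t)$ is a function of $\omega$ and of the contents of the packets received during $[0,t]$, listed in the order of arrival. It is zero while the list is empty.
\end{itemize}
The record in (P1) determines $x$ and $u$ on $[0,t]$. Hence the controller has continuous measurements, an exact clock, and instant acknowledgments. We write $\Delta_k$ for the jump of $u$ at $t_k$. By (P2), it depends on the arrival times only through their order.

A protocol has \emph{peak rate} $(N,h)$, where $h\ge\mu_M$, if every interval $(t,t+h]$ contains at most $N$ sending times. It is \emph{stabilizing} if for some $M,\delta>0$ and all $x(0)$
\begin{equation*}
\E\big(|x(t)|^2+|u(t)|^2\big)\le Me^{-\delta t}|x(0)|^2,\qquad t\ge0.
\end{equation*}
Its \emph{cost} is $\int_0^\infty\E(|x|^2+|u|^2)\,dt$. Throughout, $c$ denotes positive constants that may change from line to line and do not depend on $r$ or on the protocol.

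\begin{rem}\label{rem:clock}
Condition (P2) excludes an ideal clock at the actuators. With such a clock, a buffer makes the delay constant \cite{Luck}, and one packet per period suffices for every $r$. A clock whose ticks are displaced by independent errors with density $f$ is covered: it is a stream of empty packets and only adds its frequency to the packet rate.
\end{rem}

\section{Predictor-based control with packet counting}\label{sec:pred}
Fix $h\ge\mu_M$, integers $1\le j_1<\ldots<j_q\le N$, and real weights with $w_1+\ldots+w_q=1$. Let $d=\lceil r/h\rceil$. At time $kh-r$, $k\ge d$, the controller sends a burst of $N$ copies of a vector $v_k\in\R^m$. All of them arrive during $[kh,(k+1)h]$. The actuators count the copies and add $w_iv_k$ to $u$ at the $j_i$th arrival. We set $v_k=0$ for $k<d$.

Let $\mu_k^{(i)}$ be the $j_i$th smallest delay in the $k$th burst. Then $\xi_k=\operatorname{col}\{x(kh),u(kh)\}$ satisfies
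\begin{equation*}
\xi_{k+1}=F\xi_k+G_kv_k,\qquad F=e^{\bA h},\qquad G_k=\sum_iw_ie^{\bA(h-\mu_k^{(i)})}\bB,
\end{equation*}
where $\bA=\left[\begin{smallmatrix}A&B\\0&0\end{smallmatrix}\right]$ and $\bB=\left[\begin{smallmatrix}0\\I\end{smallmatrix}\right]$. The matrices $G_k$ are independent and identically distributed. Denote their mean by $\bar G$ and consider the control law
\begin{equation}\label{cont}
v_k=Kz_k,\qquad z_k=F^d\xi_{k-d}+\sum_{j=k-d}^{k-1}F^{k-1-j}\bar Gv_j.
\end{equation}
It can be computed at time $kh-r\ge(k-d)h$. It needs only samples of $x$, since $u(kh)=\sum_{j<k}v_j$. Dropping the burst index, define
\begin{equation*}
G_+=\sum_iw_ie^{A_+(h-\mu^{(i)})}B_+,\quad\bar G_+=\E G_+,\quad W_h=\sum_{j\ge1}e^{-A_+hj}\bar G_+\bar G_+^Te^{-A_+^Thj}.
\end{equation*}

\begin{lem}\label{lem:1}
Let $(F,\bar G)$ be stabilizable and
\begin{equation}\label{gain}
\E\big[(G_+-\bar G_+)^Te^{A_+^Thd}\,W_h^{-1}e^{A_+hd}(G_+-\bar G_+)\big]<I.
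\end{equation}
Then there is a gain $K$ for which the above protocol is stabilizing.
\end{lem}
{\em Proof} is given in Appendix~\ref{app:lem:1}.

\begin{rem}\label{rem:stab}
The pair $(\bA,\bB)$ is stabilizable, and $\bar G=g(\bA)\bB$ with $g(\lambda)=\E\sum_iw_ie^{\lambda(h-\mu^{(i)})}$. Suppose that no two eigenvalues of $\bA$ differ by a nonzero multiple of $2\pi\sqrt{-1}/h$. Then $\bA$ is a polynomial in $F$. By the Hautus test, $(F,\bar G)$ is stabilizable if $g$ does not vanish on the spectrum of $\bA$. Both requirements hold for fixed weights and small $h$.
\end{rem}

For small $h$, the left-hand side of \eqref{gain} is governed by the variance of the effective switching time $\sum_iw_i\mu^{(i)}$. This variance can be brought down to the Cram\'er--Rao bound. We state this classical fact \cite{Mosteller,Chernoff} in the form that we need.

\begin{lem}\label{lem:2}
Let $\FI<\infty$ and $\varepsilon>0$. There are levels $0<p_1<\ldots<p_q<1$, weights with $\sum_iw_i=1$, and constants $N_0$, $c$ such that, for $N\ge N_0$ and $j_i=\lceil p_iN\rceil$,
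\begin{equation*}
\Var\sum_iw_i\mu^{(i)}\le\frac{1+\varepsilon}{N\FI},\qquad\Var\mu^{(i)}\le\frac c{N\FI}.
\end{equation*}
The same data work if the delays are multiplied by a positive constant.
\end{lem}
{\em Proof} is given in Appendix~\ref{app:lem:2}.

\section{Stabilization with a bounded peak rate}\label{sec:peak}
Let $C=A_+e^{A_+r}B_+$ and define
\begin{equation}\label{Gamma}
\Gamma(r)=\inf\big\{\gamma:\ \exists\,Q>0,\ W>0,\ \ A_+W+WA_+^T=B_+QB_+^T,\ \ CQC^T\le\gamma W\big\}.
\end{equation}
For a given $\gamma$ this is an LMI. For $m=1$ one takes $Q=1$ and gets $\Gamma(r)=C^TW^{-1}C$. In general,
\begin{equation*}
2\sigma|\lambda|^2e^{2\sigma r}\le\Gamma(r)\le c\|e^{A_+r}\|^2,
\end{equation*}
where $\lambda$ is any eigenvalue with real part $\sigma$. The lower bound follows by testing \eqref{Gamma} on a left eigenvector, and the upper bound by taking $Q=I$. If $A_+=\lambda$ is a scalar, then $\Gamma(r)=2\lambda^3e^{2\lambda r}$.

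To bound all protocols from below, we displace the arrival times inside a window of length $\ell\ll r$ without changing their order. The actuators then apply the same values at slightly different times, and the controller cannot react for a time $r$. The state error must be removed later by further jumps of $u$, which are again subject to timing errors. The next lemma says that the gain of this loop must be less than one.

Let $L\ge4$ be an integer and $\ell=Lh$. Fix a smooth $\psi:\R\to[0,1]$ that vanishes outside $[h,\ell]$, equals one on $[2h,\ell-h]$, and satisfies $|\psi'|\le2/h$. Let $y=\Pi_1x$ be a component of the state with $\dot y=A_1y+B_1u$, where all eigenvalues of $A_1$ have positive real parts. Put $D=A_1e^{A_1r}$ and, for a locally integrable $u$,
\begin{equation*}
a_u(t)=-\int\frac{\partial}{\partial s}\big[\psi(s-t)e^{A_1(t-s)}\big]B_1u(s)\,ds.
\end{equation*}
For the input of a protocol, $a_u(t)=\sum_k\psi(t_k-t)e^{A_1(t-t_k)}B_1\Delta_k$.

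\begin{lem}\label{lem:3}
Let $\FI<\infty$ and $r\ge2\ell$. Let $\kappa>0$ be such that
\begin{equation}\label{coerc}
\int_{-\ell}^\infty|Da_u(t)|^2dt\ge\kappa\left|\int_0^\infty A_1e^{-A_1s}B_1u(s)\,ds\right|^2
\end{equation}
for all $u\in L^2(\R)$ that vanish for $t<0$. If a protocol with peak rate $(N,h)$ has finite cost for some $x(0)$ with $\Pi_1x(0)\ne0$, then $\kappa<(L+4)N\FI\ell$.
\end{lem}
{\em Proof} is given in Appendix~\ref{app:lem:3}.

\begin{thm}[Peak rate]\label{th:1}
Let $\FI<\infty$ and $\mu_M\le h$.
\begin{itemize}
\item[(a)] There is a constant $c$, depending only on the eigenvalues of $A_+$, with the following property. If $r\ge1$ and
\begin{equation*}
\frac{N\FI}h\le(1-c\sqrt h)\,\Gamma(r),
\end{equation*}
then every protocol with peak rate $(N,h)$ has infinite cost for all $x(0)$ outside a proper subspace.
\item[(b)] Let $f(\mu)=f_0(\mu/\mu_M)/\mu_M$ with a fixed density $f_0$ on $[0,1]$. For every $\varepsilon>0$ there are $h_0$ and $N_0$, independent of $r$ and $\mu_M$, with the following property. If $h\le h_0$, $N\ge N_0$, and
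\begin{equation*}
\frac{N\FI}h\ge(1+\varepsilon)\,\Gamma(r),
\end{equation*}
then the protocol of Section~\ref{sec:pred} is stabilizing for suitable $j_i$, $w_i$, and $K$.
\end{itemize}
\end{thm}
{\em Proof} is given in Appendix~\ref{app:th:1}.

\begin{cor}
Let $N_*(r)$ be the least $N$ for which a stabilizing protocol with peak rate $(N,h)$ exists. For a fixed $f_0$ with finite Fisher information, uniformly in $\mu_M\le h$,
\begin{equation*}
\lim_{h\to0}\ \limsup_{r\to\infty}\left|\frac{N_*(r)\,\FI}{h\,\Gamma(r)}-1\right|=0.
\end{equation*}
\end{cor}
{\em Proof.} Apply Theorem~\ref{th:1}. Since $\Gamma(r)\to\infty$, the restriction $N\ge N_0$ is inactive for large $r$.\hfill$\square$

\begin{rem}
For $N=q=1$ the actuators are the usual zero-order hold. The proof of part (b) then gives the sufficient condition $(1+ch)\,h\Var(\mu)\,\Gamma(r)<1$ for small $h$. Thus counting replaces $1/\Var\mu$ by $\FI\ge1/\Var\mu$, and part (a) shows that nothing better is possible.
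\end{rem}

\section{Event-triggering and the average rate}\label{sec:avg}
An event-triggered controller may stay silent for a long time and then send many packets, so its average workload can be far below its peak rate. We now remove the peak constraint and keep the density $f$ fixed. If $n(t)$ packets are sent during $[0,t]$, the \emph{average rate} is
\begin{equation*}
R=\sup_{x(0)}\ \limsup_{t\to\infty}\frac{\E\,n(t)}t.
\end{equation*}
We also weaken the stability requirement to
\begin{equation}\label{weak}
\limsup_{t\to\infty}t^{-1}\ln|x(t)|\le0\quad\text{almost surely, for every }x(0).
\end{equation}

We say that $f$ has \emph{order} $\alpha$ in either of two cases.
\begin{itemize}
\item[(i)] $\FI<\infty$. Then $\alpha=2$.
\item[(ii)] The density is positive and $C^1$ on $(0,\mu_M)$. Near zero it satisfies $c^{-1}\mu^{\alpha_0-1}\le f(\mu)\le c\mu^{\alpha_0-1}$ and $|f'(\mu)|\le c\mu^{\alpha_0-2}$ for some $\alpha_0>0$. The function $f(\mu_M-\mu)$ satisfies the same bounds with some $\alpha_1>0$. Then $\alpha=\min\{\alpha_0,\alpha_1,2\}$.
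\end{itemize}
All beta densities are covered. The uniform, truncated exponential, and truncated Gaussian densities have $\alpha=1$. In statistics, $N^{-1/\alpha}$ is the familiar accuracy of estimating a shift from $N$ such samples \cite{IH}.

Let $\eta^*A=\lambda\eta^*$ with $\operatorname{Re}\lambda=\sigma$ and $\eta\ne0$, and put $y=\eta^*x$, $b=\eta^*B$. Fix a smooth $\chi\ge0$ supported in $[0,1]$ with $\int\chi=1$. For $i=0,1,\ldots$ define
\begin{equation*}
\zeta_i=\int\chi(s-i)e^{-\lambda s}\dot y(s)\,ds,\qquad n_i=2+\#\{k:\ i-\mu_M<s_k+r\le i+2\}.
\end{equation*}
Let $\bar d=\lfloor r-\mu_M\rfloor-1$, and let $X_i\in[0,\infty]$ be the least number such that
\begin{equation*}
|\zeta_{i+1}-\zeta_i|\le X_i\,|\zeta_{i+\bar d}|.
\end{equation*}
The next lemma says that an action timed by $n_i$ packets leaves a relative error of about $n_i^{-1/\alpha}$ or more, which is still present $\bar d$ seconds later.

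\begin{lem}\label{lem:4}
Let $f$ have order $\alpha$ and $0<\beta<\alpha$. There are $c$ and $\vartheta\in(0,1)$ such that, for every protocol, every $x(0)$, all $r\ge\mu_M+4$, and all $i$,
\begin{equation*}
\E\big(X_i\,n_i^{-1/\beta}\big)^\vartheta\le c.
\end{equation*}
\end{lem}
{\em Proof} is given in Appendix~\ref{app:lem:4}.

\begin{thm}[Average rate]\label{th:2}
Let $f$ have order $\alpha$.
\begin{itemize}
\item[(a)] For every $\beta\in(0,\alpha)$ there is $c$ such that, for $r\ge\mu_M+4$, every protocol satisfying \eqref{weak} has $1+R\ge r^{-c}e^{\beta\sigma r}$.
\item[(b)] There are $h\ge\mu_M$ and $c$ such that, for every $r$, the protocol of Section~\ref{sec:pred} with $q=1$ and $N=\lceil c\|e^{A_+r}\|^\alpha\rceil$ is stabilizing for suitable $j_1$ and $K$.
\end{itemize}
Consequently, the infimum $R_*(r)$ of the average rates of all protocols satisfying \eqref{weak} obeys
\begin{equation*}
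\lim_{r\to\infty}\frac{\ln R_*(r)}r=\alpha\sigma.
\end{equation*}
\end{thm}
{\em Proof} is given in Appendix~\ref{app:th:2}.

\begin{rem}
The lower bound concerns arbitrary event-triggering and the weak requirement \eqref{weak}. The upper bound uses periodic bursts and gives exponential mean-square stability. Hence event-triggering saves at most a factor $e^{o(r)}$ over periodic bursts, and the choice between these stability notions does not affect the exponent. The exponent does depend on the shape of the delay density: a jump at an end of its support halves it.
\end{rem}

\section{Example: inverted pendulum on a cart}
The pendulum of \cite{SF} is described by \eqref{plant} with
\begin{equation*}
A=\begin{bmatrix}0&1&0&0\\0&0&-1&0\\0&0&0&1\\0&0&10/3&0\end{bmatrix},\qquad B=\begin{bmatrix}0\\1/10\\0\\-1/30\end{bmatrix}.
\end{equation*}
Its only unstable eigenvalue is $\lambda=\sqrt{10/3}$, so $\Gamma(r)\approx12.17\,e^{3.651r}$. As in \cite{SF}, we take $h=0.0369$ and $\mu_M=0.01$. We let the delays be uniform, and the actuators switch at the first arrival ($q=j_1=1$). Remark~\ref{rem:stab} applies, and \eqref{gain} reads
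\begin{equation*}
(e^{2\lambda h}-1)\,e^{2\lambda hd}\,\frac{\Var e^{-\lambda\mu^{(1)}}}{(\E e^{-\lambda\mu^{(1)}})^2}<1.
\end{equation*}
The fraction is at most $\lambda^2e^{2\lambda\E\mu^{(1)}}\Var\mu^{(1)}$, where
\begin{equation*}
\E\mu^{(1)}=\frac{\mu_M}{N+1},\qquad\Var\mu^{(1)}=\frac{N\mu_M^2}{(N+1)^2(N+2)}.
\end{equation*}
This gives the values in Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c|c}
Packets per period $N$&$1$&$10$&$100$&$1000$\\\hline
Admissible $d$&$92$&$110$&$142$&$176$\\
Admissible $r$, s&$3.39$&$4.05$&$5.23$&$6.49$
\end{tabular}
\caption{Transport delays certified by Lemma~\ref{lem:1} for uniform random delays}\label{tab}
\end{table}

For large $N$, each tenfold increase of the workload adds $\ln10/\lambda\approx1.26$ s. By Theorem~\ref{th:2}, no protocol has a better asymptotic slope. For a density with finite Fisher information the best slope is $0.63$ s. The transport delay certified in \cite{SF} for these $h$ and $\mu_M$ is $0.4$ s. That guarantee is of a different kind, since it holds for every delay sequence.

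\section{Conclusions}
We studied the packet rate needed to stabilize a linear plant through a network with a large transport delay and random delay uncertainty. For short periods and many packets, the peak rate times the Fisher information of the delay has a sharp threshold, given by one LMI. For a fixed delay density, the least average rate grows exponentially with the transport delay, and we found the exponent. In both cases a linear predictor with counting actuators is asymptotically optimal among all protocols. We did not determine the exact constant for a fixed period. Correlated delays and packet losses also remain open.

\begin{thebibliography}{99}
\bibitem{Kwon} W.~H. Kwon and A.~E. Pearson, ``Feedback stabilization of linear systems with delayed control,'' \emph{IEEE Trans. Autom. Control}, vol.~25, 1980.
\bibitem{Artstein} Z.~Artstein, ``Linear systems with delayed controls: A reduction,'' \emph{IEEE Trans. Autom. Control}, vol.~27, 1982.
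\bibitem{SF} A.~Selivanov and E.~Fridman, ``Predictor-based networked control under uncertain transmission delays,'' \emph{Automatica}, vol.~70, 2016.
\bibitem{Nilsson} J.~Nilsson, B.~Bernhardsson, and B.~Wittenmark, ``Stochastic analysis and control of real-time systems with random time delays,'' \emph{Automatica}, vol.~34, 1998.
\bibitem{Hosoe} Y.~Hosoe, ``Stochastic aperiodic control of networked systems with i.i.d. time-varying communication delays,'' arXiv:2203.03207.
\bibitem{Li} J.~Li, J.~Lu, and W.~Su, ``Mean-square stability and stabilizability for LTI and stochastic systems connected in feedback,'' arXiv:2402.04074.
\bibitem{Zhang} H.~Zhang, L.~Li, J.~Xu, and M.~Fu, ``Linear quadratic regulation and stabilization of discrete-time systems with delay and multiplicative noise,'' \emph{IEEE Trans. Autom. Control}, vol.~60, 2015.
\bibitem{Wakaiki} M.~Wakaiki, K.~Okano, and J.~P. Hespanha, ``Stabilization of systems with asynchronous sensors and controllers,'' \emph{Automatica}, vol.~81, 2017.
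\bibitem{Lamperski} A.~Lamperski and N.~J. Cowan, ``Optimal control with noisy time,'' \emph{IEEE Trans. Autom. Control}, vol.~61, 2016.
\bibitem{Tatikonda} S.~Tatikonda and S.~Mitter, ``Control under communication constraints,'' \emph{IEEE Trans. Autom. Control}, vol.~49, 2004.
\bibitem{Nair} G.~N. Nair and R.~J. Evans, ``Stabilizability of stochastic linear systems with finite feedback data rates,'' \emph{SIAM J. Control Optim.}, vol.~43, 2004.
\bibitem{Khojasteh} M.~J. Khojasteh, M.~Franceschetti, and G.~Ranade, ``Stabilizing a linear system using phone calls: when time is information,'' arXiv:1804.00351.
\bibitem{Carlen} E.~Carlen and \'E.~Pardoux, ``Differential calculus and integration by parts on Poisson space,'' in \emph{Stochastics, Algebra and Analysis in Classical and Quantum Dynamics}. Kluwer, 1990.
\bibitem{Mosteller} F.~Mosteller, ``On some useful `inefficient' statistics,'' \emph{Ann. Math. Statist.}, vol.~17, 1946.
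\bibitem{Chernoff} H.~Chernoff, J.~L. Gastwirth, and M.~V. Johns, ``Asymptotic distribution of linear combinations of functions of order statistics with applications to estimation,'' \emph{Ann. Math. Statist.}, vol.~38, 1967.
\bibitem{Luck} R.~Luck and A.~Ray, ``An observer-based compensator for distributed delays,'' \emph{Automatica}, vol.~26, 1990.
\bibitem{IH} I.~A. Ibragimov and R.~Z. Has'minskii, \emph{Statistical Estimation: Asymptotic Theory}. Springer, 1981.
\bibitem{deSouza} C.~E. de~Souza, M.~R. Gevers, and G.~C. Goodwin, ``Riccati equations in optimal filtering of nonstabilizable systems having singular state transition matrices,'' \emph{IEEE Trans. Autom. Control}, vol.~31, 1986.
\bibitem{Boyd} S.~Boyd, L.~El~Ghaoui, E.~Feron, and V.~Balakrishnan, \emph{Linear Matrix Inequalities in System and Control Theory}. SIAM, 1994.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:1}}\label{app:lem:1}
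Let $\Lambda\xi=\Pi(Ax+Bu)$. Then $\Lambda\bA=A_+\Lambda$ and $\Lambda\bB=B_+$. The map $\Lambda$ is onto, so its kernel is the invariant subspace of $\bA$ for the eigenvalues with nonpositive real parts. For $\varepsilon\ge0$ consider the Riccati equation
\begin{equation}\label{dare}
P=(F+\bar GK)^TP(F+\bar GK)+K^TK+\varepsilon I,\qquad K=-(I+\bar G^TP\bar G)^{-1}\bar G^TPF.
\end{equation}
Since $(F,\bar G)$ is stabilizable, it has exactly one solution $P_\varepsilon\ge0$ for which the spectrum of $F+\bar GK$ lies in the closed unit disc \cite{deSouza}. For $\varepsilon>0$ this solution is positive definite. It decreases as $\varepsilon\downarrow0$, and by uniqueness its limit is $P_0$.

The identity $e^{A_+h}W_he^{A_+^Th}=W_h+\bar G_+\bar G_+^T$ shows that $\Lambda^TW_h^{-1}\Lambda$ solves \eqref{dare} for $\varepsilon=0$. The corresponding closed loop equals $F$ on $\ker\Lambda$ and $W_he^{-A_+^Th}W_h^{-1}$ on the quotient. Hence $P_0=\Lambda^TW_h^{-1}\Lambda$. By \eqref{gain} we can fix $\varepsilon>0$, with its $P$ and $K$, such that
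\begin{equation*}
\Theta=\E\big[(G_k-\bar G)^T(F^d)^TPF^d(G_k-\bar G)\big]<I.
\end{equation*}

From \eqref{cont}, for $k\ge d$,
\begin{equation*}
z_{k+1}=(F+\bar GK)z_k+F^d(G_{k-d}-\bar G)v_{k-d},
\end{equation*}
and $G_{k-d}$ is independent of $(z_k,v_{k-d})$. Therefore $V_k=\E\big(z_k^TPz_k+\sum_{j=k-d}^{k-1}|v_j|^2\big)$ satisfies
\begin{equation*}
V_{k+1}-V_k=-\varepsilon\,\E|z_k|^2-\E\,v_{k-d}^T(I-\Theta)v_{k-d}.
\end{equation*}
Summing over $d$ steps gives $V_{k+d}\le\rho V_k$ with some $\rho<1$. The difference $\xi_k-z_k$ is a linear combination of $v_{k-d},\ldots,v_{k-1}$ with bounded coefficients. On $[kh,(k+1)h]$, $|x|+|u|$ is bounded by a multiple of $|\xi_k|+|v_k|$. So the protocol is stabilizing.

\section{Proof of Lemma~\ref{lem:2}}\label{app:lem:2}
The score $\phi=-f'/f$ has zero mean and variance $\FI$. Since $f$ is continuous, $\phi$ can be approximated in $L^2(f\,d\mu)$ by step functions $\hat\phi=b_0+\sum_ib_i\mathbf 1\{\mu>y_i\}$ with $f(y_i)>0$. Note that $\E\hat\phi\phi=\sum_ib_if(y_i)$. Take
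\begin{equation*}
p_i=\Prob(\mu\le y_i),\qquad w_i=b_if(y_i)/\E\hat\phi\phi.
\end{equation*}
The variables $\sqrt N(\mu^{(i)}-y_i)$ converge jointly to a centered Gaussian vector, which has the same covariance as the variables $\mathbf 1\{\mu>y_i\}/f(y_i)$ \cite{Mosteller}. For $0\le\delta\le\mu_M$ we have $|\Prob(\mu\le y_i\pm\delta)-p_i|\ge c\delta$. Hoeffding's inequality then gives
\begin{equation}\label{hoeff}
\Prob\big(|\mu^{(i)}-y_i|>\delta\big)\le2\exp\big(-2N\max\{c\delta-1/N,0\}^2\big).
\end{equation}
So the second moments converge as well. Thus $N\Var\mu^{(i)}$ is bounded and
\begin{equation*}
N\Var\sum_iw_i\mu^{(i)}\to\frac{\Var\hat\phi}{(\E\hat\phi\phi)^2}.
\end{equation*}
The limit tends to $1/\FI$ as $\hat\phi\to\phi$. Scaling the delays multiplies the variances and $1/\FI$ by the same factor.

\section{Proof of Lemma~\ref{lem:3}}\label{app:lem:3}
\emph{I. Conditioning.} This step applies to any protocol and is used again in Appendix~\ref{app:lem:4}. Fix $x(0)$. Let $\cG_\tau$ be generated by $\omega$ and the delays of the packets with $s_k+r\le\tau$. By (P1), $s_k$ is a function of $\omega,\mu_1,\ldots,\mu_{k-1}$. So the number of these packets is a stopping time, and given $\cG_\tau$ the remaining delays are independent with density $f$.

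The record up to time $\tau$ is $\cG_\tau$-measurable, and hence so are the packets sent up to time $\tau$. Later packets arrive after $\tau+r$. Therefore, given $\cG_\tau$, the restrictions of $x$ and $u$ to $[0,\tau+r]$ are functions of
\begin{equation*}
\bt=(t_k)_{k\in\cK},\qquad\cK=\{k:\ \tau-r<s_k\le\tau\},
\end{equation*}
and $\bt$ has the density $p(\bt)=\prod_kf(t_k-s_k-r)$. The packets with $s_k\le\tau-r$ have arrived by time $\tau+\mu_M$. Given $\cG_\tau$, the input takes finitely many values on $[0,\tau+r]$, because there are finitely many orders of arrival.

\emph{II. Integration by parts.} Consider the vector field $\mathbf v(\bt)=(\psi(t_k-\tau))_{k\in\cK}$ and
\begin{equation}\label{score}
S_\tau=-\frac{\operatorname{div}(\mathbf vp)}p=-\sum_{k\in\cK}\Big[\psi'(t_k-\tau)+\psi(t_k-\tau)\frac{f'}f(\mu_k)\Big].
\end{equation}
Given $\cG_\tau$, the terms are independent and have zero means. Only the packets with $\tau<s_k+r\le\tau+\ell$ contribute. There are at most $LN$ of them, and $S_\tau$ is $\cG_{\tau+\ell}$-measurable.

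All but at most $4N$ of these packets surely arrive where $\psi=1$, and each such packet contributes the variance $\FI$. Each of the others contributes at most $(2/h+\sqrt\FI)^2\le2\FI$. Here we used $\FI\ge4\pi^2/h^2$, which is Wirtinger's inequality for $\sqrt f$. Thus
\begin{equation*}
\E[S_\tau|\cG_\tau]=0,\qquad\E[S_\tau^2|\cG_\tau]\le J\triangleq(L+4)N\FI.
\end{equation*}

Fix $t\in[\tau+\ell,\tau+r]$. Cut the space of $\bt$ by the hyperplanes on which $t_k$ equals another $t_j$, or equals $t$, or equals the arrival time of a packet sent no later than $\tau-r$. The field $\mathbf v$ is tangent to all of them, since $\psi(\cdot-\tau)$ vanishes outside $(\tau+h,\tau+\ell)$. On each cell, $u(t)$ and the jumps up to time $t$ are constant, and
\begin{equation*}
A_1y(t)+B_1u(t)=e^{A_1t}A_1y(0)+\sum_{t_k\le t}e^{A_1(t-t_k)}B_1\Delta_k.
\end{equation*}
The derivative of this expression along $\mathbf v$ is $-A_1e^{A_1(t-\tau)}a_u(\tau)$. For $t\ge\tau+\ell$ define
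\begin{equation*}
u^\tau(t)=\E[u(t)S_\tau|\cG_\tau],\qquad y^\tau(t)=\E[y(t)S_\tau|\cG_\tau],\qquad Y(\tau)=\E[Da_u(\tau)|\cG_\tau],
\end{equation*}
and extend $u^\tau$ by zero to earlier times. Since $p\in W^{1,1}$, the divergence theorem applies on each cell, and it produces no boundary terms. It gives
\begin{equation}\label{resp}
u^\tau=0\ \text{ on }[\tau+\ell,\tau+r],\qquad A_1y^\tau(\tau+r)=-Y(\tau).
\end{equation}

\emph{III. The cost of the response.} The functions $y^\tau$, $u^\tau$ satisfy $\dot y^\tau=A_1y^\tau+B_1u^\tau$. They are almost surely square integrable, by the Cauchy--Schwarz inequality and the finiteness of the cost. Hence $y^\tau(\tau+r)=-\int_0^\infty e^{-A_1s}B_1u^\tau(\tau+r+s)\,ds$. Now \eqref{coerc} and \eqref{resp} yield
\begin{equation}\label{respcost}
\int_{\tau+r-\ell}^\infty|Da_{u^\tau}(t)|^2dt\ge\kappa|Y(\tau)|^2.
\end{equation}
The same argument applies to $\E y$ and $\E u$, where $\E u=0$ on $[0,r]$ and $\E y(r)=e^{A_1r}y(0)$. It gives
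\begin{equation*}
\mathcal E_0\triangleq\int_0^\infty|\E Y(t)|^2dt\ge\kappa|Dy(0)|^2>0.
\end{equation*}

\emph{IV. Closing the loop.} Let $\tau_i=\tau_0+i\ell$, $i\ge0$, with $\tau_0\in[0,\ell)$. The $S_{\tau_i}$ are martingale differences. If $t\ge\tau_i+r-\ell$, then $t\ge\tau_i+\ell$, so $S_{\tau_i}$ is $\cG_t$-measurable and
\begin{equation*}
Y_i\triangleq\E[Y(t)S_{\tau_i}|\cG_{\tau_i}]=Da_{u^{\tau_i}}(t).
\end{equation*}
Expanding $\E|Y(t)-\E Y(t)-J^{-1}\sum_iY_iS_{\tau_i}|^2\ge0$, where the sum is over these $i$, we get
\begin{equation*}
\E|Y(t)|^2\ge|\E Y(t)|^2+\frac1J\sum_{i:\ \tau_i+r-\ell\le t}\E|Da_{u^{\tau_i}}(t)|^2.
\end{equation*}
Integrate over $t\ge0$, apply \eqref{respcost}, and average over $\tau_0$. For $\mathcal E=\int_0^\infty\E|Y(t)|^2dt$ this gives
\begin{equation*}
\mathcal E\ge\mathcal E_0+\frac\kappa{J\ell}\,\mathcal E.
\end{equation*}
Since $a_u$ is the convolution of $u$ with a bounded compactly supported kernel, $\mathcal E<\infty$. Therefore $\kappa<J\ell$.

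\section{Proof of Theorem~\ref{th:1}}\label{app:th:1}
We first note a bound that does not depend on the coordinates. Let $A_1+A_1^T\ge0$, and let the eigenvalues of $A_1$ be among those of $A_+$. If $T$ is a Schur form of $A_1$, then $T+T^*\ge0$, so the off-diagonal entries of $T$ are at most $2\sigma$ in modulus. Hence
\begin{equation}\label{unif}
\|A_1\|\le c,\qquad\|e^{-A_1t}\|\le ce^{-t/c},\quad t\ge0,
\end{equation}
where $c$ depends only on the eigenvalues of $A_+$.

\emph{(a)} By enlarging $c$ in the statement we may assume that $h$ is small. Take $L=\lceil h^{-1/2}\rceil$. Then $L\ge4$, $\ell\le2\sqrt h$, and $r\ge2\ell$. Put $\gamma=(1-\sqrt h)\Gamma(r)$.

\emph{I. A dual certificate.} We claim that some nonzero $P\ge0$ satisfies
\begin{equation}\label{cert}
2\zeta^TP(A_+\zeta+B_+v)+\gamma^{-1}v^TC^TPCv\ge0\qquad\text{for all }\zeta,v.
\end{equation}
Otherwise, by separation of convex cones, there is $\left[\begin{smallmatrix}Z_1&Z_2^T\\Z_2&Z_3\end{smallmatrix}\right]>0$ such that
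\begin{equation*}
A_+Z_1+Z_1A_+^T+B_+Z_2+Z_2^TB_+^T+\gamma^{-1}CZ_3C^T<0.
\end{equation*}
Let $K=Z_2Z_1^{-1}$ and $A_K=A_++B_+K$. Since $Z_3\ge KZ_1K^T$, we have
\begin{equation*}
A_KZ_1+Z_1A_K^T+\gamma^{-1}CKZ_1K^TC^T<0.
\end{equation*}
This inequality and its adjoint are equivalent tests of mean-square stability \cite[Ch.~9]{Boyd}. So there is $P_1>0$ with $A_K^TP_1+P_1A_K+\gamma^{-1}K^TC^TP_1CK<0$.

For small $\varepsilon>0$ and $Q^{-1}=\gamma^{-1}C^TP_1C+\varepsilon I$, we still have $A_K^TP_1+P_1A_K+K^TQ^{-1}K<0$. Thus $v=K\zeta$ steers $\dot\zeta=A_+\zeta+B_+v$ to zero with $\int v^TQ^{-1}v\,dt\le\zeta(0)^TP_1\zeta(0)$. The least such energy is $\zeta(0)^TW^{-1}\zeta(0)$, where $W$ solves the Lyapunov equation in \eqref{Gamma}. Hence $W^{-1}\le P_1$ and $C^TW^{-1}C\le\gamma Q^{-1}$, that is, $CQC^T\le\gamma W$. This contradicts $\gamma<\Gamma(r)$.

\emph{II. Normalization.} By \eqref{cert} with $v=0$, $A_+^TP+PA_+\ge0$. If $P\zeta=0$, this quadratic form vanishes at $\zeta$, so $PA_+\zeta=0$. Write $P=U^TU$ with $U$ of full row rank. Then $UA_+=A_1U$ for some $A_1$. Take $\Pi_1=U\Pi$, $B_1=UB_+$, and $C_1=DB_1=UC$.

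Let $H=\sqrt\gamma B_1C_1^\dagger$, where $\dagger$ denotes the pseudoinverse. Since $\ker C_1=\ker B_1$, we have $HC_1=\sqrt\gamma B_1$. Substituting $v=-\sqrt\gamma C_1^\dagger H^TU\zeta$ in \eqref{cert} gives
\begin{equation}\label{norm}
A_1+A_1^T\ge HH^T.
\end{equation}
In particular, \eqref{unif} holds and $\|H\|\le c$.

\emph{III. Verification of \eqref{coerc}.} Let $\bar\psi=\int\psi\ge(L-3)h$. By \eqref{unif}, the linear map
\begin{equation*}
\mathcal L(G)=\bar\psi^{-1}\int\psi(s)e^{A_1s}Ge^{-A_1s}\,ds
\end{equation*}
differs from the identity by at most $c\ell$. So $\mathcal L(G)=H$ has a solution with $\|G-H\|\le c\ell$. For $u\in L^2$ that vanishes for $t<0$, Fubini's theorem gives
\begin{align*}
\int_{-\ell}^\infty e^{-A_1t}GDa_u(t)\,dt&=-\bar\psi\int_0^\infty\frac d{ds}\big[e^{-A_1s}\big]\mathcal L(G)C_1u(s)\,ds\\
&=\sqrt\gamma\,\bar\psi\int_0^\infty A_1e^{-A_1s}B_1u(s)\,ds.
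\end{align*}
Let $\nu$ be a unit vector. By \eqref{norm}, $|H^Te^{-A_1^Tt}\nu|^2\le-\frac d{dt}|e^{-A_1^Tt}\nu|^2$. Together with \eqref{unif}, this yields $\int_{-\ell}^\infty|G^Te^{-A_1^Tt}\nu|^2dt\le1+c\ell$. By the Cauchy--Schwarz inequality, \eqref{coerc} holds with $\kappa=\gamma\bar\psi^2/(1+c\ell)$.

If the cost is finite for some $x(0)\notin\ker\Pi_1$, Lemma~\ref{lem:3} now gives
\begin{equation*}
\frac{N\FI}h>\frac{(L-3)^2}{L(L+4)}\cdot\frac\gamma{1+c\ell}\ge(1-c\sqrt h)\,\Gamma(r).
\end{equation*}

\emph{(b)} Assume $\varepsilon\le1$, and take the data of Lemma~\ref{lem:2} for $\varepsilon/4$. In this part $c$ may also depend on $f_0$ and $\varepsilon$. By Remark~\ref{rem:stab}, $(F,\bar G)$ is stabilizable for small $h$.

Choose $Q$ and $W$ that are feasible in \eqref{Gamma} for $\gamma=(1+\varepsilon/4)\Gamma(r)$. Condition \eqref{gain} is invariant under changes of state and input coordinates, so we may assume $Q=I$ and $W=I$. Then
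\begin{equation*}
A_++A_+^T=B_+B_+^T,\qquad\|C\|^2\le\gamma.
\end{equation*}
Hence \eqref{unif} holds for $A_+$, and $\|B_+\|\le c$. It follows that $\|\bar G_+-B_+\|\le ch$. Comparing $hW_h$ with $\int_0^\infty e^{-A_+t}B_+B_+^Te^{-A_+^Tt}dt=I$, we get $\|hW_h-I\|\le ch$. Moreover, $\|e^{A_+(hd+h-r)}\|\le1+ch$. So for a unit vector $v$, the quadratic form in \eqref{gain} is at most
\begin{equation*}
h(1+ch)\Var\sum_iw_ie^{-A_+\mu^{(i)}}e^{A_+r}B_+v,
\end{equation*}
where $\Var$ of a vector is the trace of its covariance.

Write $e^{-A_+\mu}e^{A_+r}B_+v=e^{A_+r}B_+v-\mu Cv+\rho(\mu)$. Then $\rho'(\mu)=(I-e^{-A_+\mu})Cv$, so $\rho$ has Lipschitz constant $ch\sqrt\gamma$ on $[0,h]$. By the triangle inequality in $L^2$ and Lemma~\ref{lem:2}, the quadratic form is at most
\begin{align*}
&h(1+ch)\gamma\Big(\sqrt{\Var\textstyle\sum_iw_i\mu^{(i)}}+ch\sum_i|w_i|\sqrt{\Var\mu^{(i)}}\Big)^2\\
&\qquad\le(1+ch)\Big(1+\frac\varepsilon4\Big)^2\frac{h\,\Gamma(r)}{N\FI}\le(1+ch)\frac{(1+\varepsilon/4)^2}{1+\varepsilon}.
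\end{align*}
This is less than one for small $h$, and Lemma~\ref{lem:1} applies.

\section{Proof of Lemma~\ref{lem:4}}\label{app:lem:4}
In this appendix $\psi(s)=\int_{s-1}^s\chi$, which is supported in $[0,2]$. Let $\delta_k=e^{-\lambda t_k}b\Delta_k$. Since $e^{-\lambda s}\dot y(s)=\lambda y(0)+\sum_{t_k\le s}\delta_k$, we have
\begin{equation}\label{incr}
\zeta_{i+1}-\zeta_i=\sum_k\psi(t_k-i)\delta_k.
\end{equation}
Call the packets counted in $n_i$ \emph{exposed}. Only they can arrive in $(i,i+2)$. Apply step~I of Appendix~\ref{app:lem:3} with $\tau=i-\mu_M$. The exposed packets belong to $\cK$, and $i+\bar d+1\le\tau+r$. Condition on $\cG_\tau$ and on the delays of the other packets in $\cK$. Then $n_i$ is fixed, and $\zeta\triangleq\zeta_{i+\bar d}$ is a function of the vector $\bt$ of exposed arrival times. Since $\bar d\ge2$, every arrival in $(i,i+2)$ contributes exactly $\delta_k$ to $\zeta$. Put
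\begin{equation*}
V=\sum_{t_k\in(i,i+2)}|\delta_k|,
\end{equation*}
and let $M$ be a large integer. All probabilities below are conditional.

\emph{I. Moving one packet.} Fix all the arrival times except an exposed $t_k$. They cut $(i,i+2)$ into at most $n_i$ intervals. On each interval, $\Delta_k$ and $\zeta-\delta_k$ are constant, and $|\delta_k|$ is proportional to $e^{-\sigma t_k}$. For $\varepsilon\le1/2$, the inequality $|\zeta|<\varepsilon|\delta_k|$ implies $1-\varepsilon<|\zeta-\delta_k|/|\delta_k|<1+\varepsilon$. This confines $t_k$ to a subinterval of length at most $c\varepsilon$, which has probability at most $c\varepsilon^{\alpha'}$, where $\alpha'=\min\{\alpha,1\}$.

Take $\varepsilon=(n_iM)^{-2/\alpha'}$ and sum over the intervals and over $k$. With probability at least $1-c/M$ we obtain
\begin{equation}\label{crude}
V\le(n_iM)^\varrho|\zeta|,\qquad\varrho=1+2/\alpha'.
\end{equation}

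\emph{II. Moving all packets.} Let $\varphi_\theta$ be the flow of the equation $dt/d\theta=\psi(t-i)$. It acts on $\bt$ coordinatewise and preserves the order of all arrivals. We show that it hardly changes the law of $\bt$.

For small $\varepsilon$ there is a density $g$ on $[0,\mu_M]$ with
\begin{equation*}
\|f-g\|_1\le c\varepsilon^\beta,\qquad\FI(g)\le c\varepsilon^{\beta-2}.
\end{equation*}
In case (i), take $g=f$. In case (ii), multiply $\sqrt f$ by a smooth cutoff and normalize. The cutoff vanishes within $\varepsilon$ of the ends, equals one beyond $2\varepsilon$, and has slope $O(1/\varepsilon)$.

Replacing $f$ by $g$ changes the density of $\bt$ by at most $cn_i\varepsilon^\beta$ in $L^1$. Under $g$, the flow changes this density by at most $|\theta|\,\E|S|\le c|\theta|(n_i\varepsilon^{\beta-2})^{1/2}$ in $L^1$, where $S$ is defined as in \eqref{score}. Take $\varepsilon=\theta_0\triangleq(n_iM^2)^{-1/\beta}$. Then for every measurable set $\mathcal B$
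\begin{equation}\label{tv}
\Prob(\bt\in\mathcal B)\le\Prob(\varphi_\theta\bt\in\mathcal B)+c/M,\qquad0\le\theta\le\theta_0.
\end{equation}

\emph{III. Interpolation.} Fix $\bt$ and let $Z(\theta)=\zeta(\varphi_\theta\bt)$. Then
\begin{equation*}
Z(\theta)=\text{const}+\sum_{t_k\in(i,i+2)}e^{-\lambda\varphi_\theta(t_k)}b\Delta_k.
\end{equation*}
By \eqref{incr}, $Z'(\theta)=-\lambda(\zeta_{i+1}-\zeta_i)(\varphi_\theta\bt)$. Fix an integer $j\ge\varrho\beta$, so that $\theta_0^j(n_iM)^\varrho\le1$. For all $\theta,\theta'\in[0,\theta_0]$ we have $|Z^{(j+1)}(\theta)|\le cV(\varphi_{\theta'}\bt)$.

Let $\mathcal B$ be the set on which \eqref{crude} holds and
\begin{equation*}
X_i>c_1M^{j+2/\beta}n_i^{1/\beta}=c_1M^j/\theta_0.
\end{equation*}
Suppose that $\varphi_\theta\bt\in\mathcal B$ for $j+1$ points of the grid $\theta_0/M,2\theta_0/M,\ldots,\theta_0$. Let $\theta_*$ be the one among them with the largest $|Z|$. Interpolate the real and imaginary parts of $Z$ at these points by polynomials of degree $j$. The derivatives of the Lagrange basis at $\theta_*$ are at most $cM^j/\theta_0$. Using \eqref{crude} at $\theta_*$ to bound the remainder, we get
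\begin{equation*}
|Z'(\theta_*)|\le c\frac{M^j}{\theta_0}|Z(\theta_*)|+c\,\theta_0^j(n_iM)^\varrho|Z(\theta_*)|\le c\frac{M^j}{\theta_0}|Z(\theta_*)|.
\end{equation*}
For a large enough constant $c_1$ this contradicts $\varphi_{\theta_*}\bt\in\mathcal B$.

So for every $\bt$, at most $j$ grid points lead into $\mathcal B$. Averaging \eqref{tv} over the grid gives $\Prob(\bt\in\mathcal B)\le(j+c)/M$. Together with step~I,
\begin{equation*}
\Prob\big(X_in_i^{-1/\beta}>c_1M^{j+2/\beta}\big)\le c/M
\end{equation*}
for all large $M$. The lemma follows with any $\vartheta<(j+2/\beta)^{-1}$.

\section{Proof of Theorem~\ref{th:2}}\label{app:th:2}
\emph{(a)} Take $x(0)$ with $y(0)\ne0$. Nothing arrives before $r>1$, so $\zeta_0=\lambda y(0)\ne0$. Integration by parts gives $|\zeta_i|\le ce^{-\sigma i}\max_{[i,i+1]}|x|$. By \eqref{weak}, the numbers $m_j=\sup_{i\ge j\bar d}|\zeta_i|$ therefore satisfy
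\begin{equation*}
\limsup_{j\to\infty}j^{-1}\ln m_j\le-\sigma\bar d\quad\text{almost surely}.
\end{equation*}
Let $\sum^{(j)}$ denote summation over $j\bar d\le i<(j+1)\bar d$. For $l$ in this range,
\begin{equation*}
|\zeta_l|\le|\zeta_{(j+1)\bar d}|+\textstyle\sum^{(j)}X_i|\zeta_{i+\bar d}|.
\end{equation*}
Hence $m_j\le m_{j+1}\big(1+\sum^{(j)}X_i\big)$. Since $m_0>0$, Fatou's lemma gives
\begin{equation}\label{fatou}
\sigma\bar d\le\liminf_{k\to\infty}\frac1k\sum_{j<k}\E\ln\big(1+\textstyle\sum^{(j)}X_i\big).
\end{equation}
Next,
\begin{equation*}
1+\textstyle\sum^{(j)}X_i\le\big(\sum^{(j)}n_i\big)^{1/\beta}\big(1+\sum^{(j)}(X_in_i^{-1/\beta})^\vartheta\big)^{1/\vartheta}.
\end{equation*}
By Lemma~\ref{lem:4} and Jensen's inequality, the expected logarithm of the last factor is at most $c\ln\bar d$. Each packet is counted in at most $\mu_M+3$ of the numbers $n_i$, so $\limsup_kk^{-1}\E\sum_{i<k\bar d}n_i\le c\bar d(1+R)$. Applying Jensen's inequality again in \eqref{fatou}, we obtain
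\begin{equation*}
\sigma\bar d\le\beta^{-1}\ln\big(c\bar d(1+R)\big)+c\ln\bar d.
\end{equation*}
Since $\bar d\ge r-\mu_M-2$, this proves (a).

\emph{(b)} Choose $h\ge\mu_M$ that satisfies the eigenvalue condition of Remark~\ref{rem:stab}. We select $j_1$ so that, for some constant $\mu_\circ$,
\begin{equation*}
\E(\mu^{(1)}-\mu_\circ)^2\le cN^{-2/\alpha}.
\end{equation*}
If $\alpha=2$, take a point $\mu_\circ$ at which $f$ is continuous and positive, put $j_1=\lceil N\Prob(\mu\le\mu_\circ)\rceil$, and use \eqref{hoeff}. If $\alpha=\alpha_0<2$, take $j_1=1$ and $\mu_\circ=0$; then $\Prob(\mu^{(1)}>\delta)\le e^{-cN\delta^\alpha}$ for $\delta\le\mu_M$. If $\alpha=\alpha_1<2$, take $j_1=N$ and $\mu_\circ=\mu_M$, and argue in the same way.

As $N\to\infty$, the function $g$ of Remark~\ref{rem:stab} converges to $e^{\lambda(h-\mu_\circ)}$, which has no zeros. So $(F,\bar G)$ is stabilizable for large $N$, and $W_h$ converges to a positive definite matrix. The left-hand side of \eqref{gain} then has norm at most $c\|e^{A_+r}\|^2N^{-2/\alpha}$. This is less than one for the stated $N$ with a large enough constant, and Lemma~\ref{lem:1} applies.

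This protocol has the average rate $N/h\le e^{(\alpha\sigma+o(1))r}$. It satisfies \eqref{weak} by the Borel--Cantelli lemma and the intersample bound in Appendix~\ref{app:lem:1}. Combining this with (a) and letting $\beta\uparrow\alpha$ gives the limit.

\end{document}
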